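\documentclass[letterpaper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\Mb}{\overline{M}}
\newcommand{\bM}{\partial\overline{M}}
\newcommand{\gb}{\overline{g}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tf}{tf}
\DeclareMathOperator{\dv}{div}

\title[Dirichlet-to-Neumann map via the obstruction tensor]{Dirichlet-to-Neumann Map for Poincar\'e-Einstein Metrics via the Obstruction Tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

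\begin{abstract}
Wang showed that in even dimensions the linearized Dirichlet-to-Neumann map of a Poincar\'e-Einstein metric is a pseudodifferential operator, and found its principal symbol. We give a short proof in which no degenerate operator is inverted. The compactified metric has vanishing obstruction tensor, so in a suitable gauge its deformations solve an equation that is elliptic up to the boundary. The classical Calder\'on projector then reduces the theorem to a problem in ordinary differential equations.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\Mb$ is a compact manifold with nonempty boundary and interior $M$, of even dimension $N=n+1\geq4$. A metric $g_+$ on $M$ is \textit{Poincar\'e-Einstein} if $\Ric(g_+)=-ng_+$ and, for a boundary defining function $x$, the metric $\gb=x^2g_+$ has a $C^{2,\alpha}$ extension to $\Mb$. We then call $g_+$ a \textit{filling} of any metric in the conformal class that $\gb$ induces on $\bM$. Fix a filling $g_+$ of a smooth metric $g_0$. By boundary regularity \cite{CDLS} we may assume, after a diffeomorphism, that $\gb$ is smooth and that in a collar $g_+$ has the \textit{normal form}
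\begin{equation}\label{normal}
g_+=x^{-2}(dx^2+g(x)),\qquad g(x)=g_0+x^2g_2+\cdots+x^{n-1}g_{n-1}+x^ng_n+O(x^{n+1}).
\end{equation}
The coefficients $g_2,\dots,g_{n-1}$ are local functions of $g_0$, whereas $g_n$ depends on the whole filling. If every metric near $g_0$ has exactly one filling, up to diffeomorphisms fixing the boundary, then $\cN(g_0)=g_n$ defines the \textit{Dirichlet-to-Neumann map}.

To linearize $\cN$, one fills a curve of boundary metrics through $g_0$, puts the fillings in normal form, and differentiates. The derivative is $x^{-2}k$, where $k$ is a tensor of the following kind. Let $E=d\Ric_{g_+}+n$ be the linearized Einstein operator. A \textit{deformation} is a $C^1$ symmetric 2-tensor $k$ on $\Mb$ such that
\[
E(x^{-2}k)=0\ \text{weakly in }M,\qquad k\text{ is smooth and }k(\partial_x,\cdot)=0\text{ near }\bM.
\]
Writing $k\sim\sum x^jk_j$, we have $d\cN(k_0)=k_n$. As in \cite[Sections 2 and 6]{Wa}, the existence of this derivative in every direction is part of the assumption that the linearization is defined. It is the only hypothesis we use, and we use it in the following form.
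\begin{itemize}
\item[(H)] Every $f\in C^\infty(\bM;S^2T^*\bM)$ equals $k_0$ for some deformation $k$.
\end{itemize}

We write $\tf$ for the trace-free part, $\delta=-\dv$ for the divergence, $\delta^*$ for its formal adjoint, and $\triangle=\nabla^*\nabla$. For $0\neq\xi\in T^*\bM$, let $\Pi_\xi$ be the orthogonal projection onto the trace-free symmetric 2-tensors that annihilate $\xi$. On $(\bM,g_0)$ put
\[
\Theta=\tf-\tf\delta^*(\delta\tf\delta^*)^{-1}\delta\tf,\qquad
\Sigma=\{f:\tr f=0,\ \delta f=0\},\qquad
c_n=2^{-n}\frac{\Gamma(-\frac n2)}{\Gamma(\frac n2)},
\]
where the inverse is the generalized inverse.

\begin{theorem}\label{main}
Assume \textup{(H)}. Then $k_n$ depends only on $k_0$, and $d\cN:k_0\mapsto k_n$ is a classical pseudodifferential operator of order $n$ with principal symbol
\[
\sigma_n(d\cN)=c_n\,\sigma_n(\triangle_{g_0}^{n/2}\Theta)=c_n|\xi|^n\,\Pi_\xi .
\]
Its restriction to $\Sigma$ is elliptic with principal symbol $c_n\sigma_n(\triangle_{g_0}^{n/2})$, that is, $d\cN$ agrees on $\Sigma$ with an elliptic operator having this symbol.
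\end{theorem}

This is the main theorem of Wang \cite{Wa}, which followed Graham's exact formula for the hyperbolic ball \cite{Gr}. Wang's proof, the only one we know, imposes the Bianchi gauge for $g_+$ and inverts two degenerate systems in the 0-calculus of Mazzeo and Melrose. It then extracts $d\cN$ from a meromorphic family of scattering matrices. Besides (H), it uses the invertibility of the gauged linearized Einstein operator, which we do not need.

We work with $\gb$ instead. Its obstruction tensor vanishes, and the linearization of that equation has order $n+1$ and smooth coefficients on $\Mb$. Its Cauchy data therefore consist of exactly $k_0,\dots,k_n$, and the Calder\'on projector supplies the nonlocal relation among them.

Several of the ingredients are due to others. Replacing the Einstein equation by a nondegenerate equation of higher order is Anderson's idea in dimension four \cite{An2}, extended to all even dimensions by Helliwell \cite{He}; both use it for boundary regularity. Maldacena \cite{Mal} selects the Einstein solutions of the Bach equation by boundary conditions. For scalar operators, Gover \cite{Go} relates scattering to the Dirichlet-to-Neumann maps of conformal powers of the Laplacian. Our gauge is York's \cite{Yo}. Lemma \ref{green} is a linear version of the known fact that $g_n$ is, up to a constant, the gradient of the renormalized volume \cite{An1,Al,GMS}. What we add is the reduction of Theorem \ref{main} to an overdetermined elliptic system on the boundary, and the solution of that system.

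Section 2 contains the linearized equations and Green's formula. Section 3 states the two classical results on which the proof rests. We fix the gauge in Section 4, solve the model problem in Section 5, and prove Theorem \ref{main} in Section 6.

\section{Geometric Setting and Linearization}

\subsection{Weights}
Using the product structure of the collar, we write $u'=\partial_xu$ and $u\sim\sum x^ju_j$ for any tensor $u$ that is smooth near $\bM$. Bundles are complexified whenever symbols are involved.

A differential operator $D$ on the collar has \textit{weight} $\leq\mu$ if locally it is a sum of terms
\[
a(x,y)\,x^p\partial_x^q\partial_y^\alpha,\qquad a\text{ smooth},\quad q+|\alpha|-p\leq\mu .
\]
Its \textit{model} at a unit covector $\xi\in T_y^*\bM$ is the ordinary differential operator obtained by keeping the terms with $q+|\alpha|-p=\mu$, evaluating $a$ at $(0,y)$, and replacing $\partial_y$ by $i\xi$. Comparing Taylor coefficients gives
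\begin{equation}\label{taylor}
(Du)_j=\sum_m D_{jm}u_m,\qquad \operatorname{ord}D_{jm}\leq j+\mu-m,
\end{equation}
where the $D_{jm}$ are differential operators on $\bM$. Replacing each $D_{jm}$ by its symbol of order $j+\mu-m$ at $\xi$ gives the corresponding formula for the model.

\subsection{Linearized Einstein Equation}
For a metric $x^{-2}(dx^2+g)$ with $g=g(x)$, the tangential and mixed components of the Einstein equation are \cite[Section 2]{GH}
\begin{gather*}
xg''-xg'g^{-1}g'+\tfrac x2(\tr_gg')g'-(n-1)g'-(\tr_gg')g-2x\Ric(g)=0,\\
\delta_gg'+d\tr_gg'=0.
\end{gather*}
Linearizing, we find that every deformation satisfies
\begin{align}
xk''-(n-1)k'-(\tr_{g_0}k')g_0-2x\,d\Ric_{g_0}k&=D_0k,\label{tan}\\
\delta_{g_0}k'+d\tr_{g_0}k'&=D_1k,\label{mixed}
\end{align}
where $D_\mu$ has weight $\leq\mu$. The left sides have weights $1$ and $2$, so $D_0$ and $D_1$ do not affect the models.

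\begin{lemma}\label{local}
There are differential operators on $\bM$ which, for every deformation $k$, send $k_0$ to $k_1,\dots,k_{n-1}$ and $\tr_{g_0}k_n$.
\end{lemma}

\begin{proof}
The coefficient of $x^{j-1}$ in \eqref{tan} expresses $(j-n)k_j-(\tr_{g_0}k_j)g_0$ through differential operators applied to $k_0,\dots,k_{j-1}$. This determines $k_j$ when $1\leq j<n$, and $\tr_{g_0}k_n$ when $j=n$.
\end{proof}

\subsection{Green's Formula}
Let $(\cdot,\cdot)$ denote the $L^2$ product on $(\bM,g_0)$.

\begin{lemma}\label{green}
There is a differential operator $J$ on $\bM$ such that any two deformations $k,l$ satisfy
\[
(k_n,l_0)=(k_0,\,l_n+Jl_0).
\]
Consequently, under \textup{(H)}, $d\cN$ is a well-defined linear map, and it has the formal adjoint $d\cN+J$ on smooth tensors.
\end{lemma}

\begin{proof}
Put $h=x^{-2}k$, $\eta=x^{-2}l$ and $\hat h=h-\frac12(\tr h)g_+$. With all operations taken with respect to $g_+$, we have \cite[Theorem 1.174]{Be}
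\[
2Eh=\triangle h-2\mathring Rh-2\delta^*\delta\hat h,
\]
where $\mathring R$ is the curvature action on symmetric 2-tensors. Let $\Omega$ be the complement of a thin collar, with outward unit normal $\nu=-x\partial_x$. Pairing $Eh=0$ with $\hat\eta$ and integrating by parts gives
\[
\int_{\partial\Omega}\langle\nabla_\nu h,\hat\eta\rangle+2\hat\eta(\nu,\delta\hat h)
=\int_\Omega\langle\nabla h,\nabla\hat\eta\rangle-2\langle\mathring Rh,\hat\eta\rangle-2\langle\delta\hat h,\delta\hat\eta\rangle .
\]
The right side is symmetric in $h$ and $\eta$, because $\tr\mathring Rh=-n\tr h$.

Near the boundary $h$ and $\eta$ annihilate $\nu$. Hence $\hat\eta(\nu,\cdot)=-\frac12(\tr\eta)\nu$ and $(\delta\hat h)(\nu)=\langle h,\nabla\nu\rangle+\frac12\nu(\tr h)$, and the integrand on the left is
\[
\langle\nabla_\nu h,\eta\rangle-\nu(\tr h)\tr\eta-\langle h,\nabla\nu\rangle\tr\eta .
\]
On the level sets of $x$ we have $\nabla\nu=\Id-\frac x2g(x)^{-1}g'(x)$. So, with traces and products now taken with respect to $g(x)$, this integrand equals
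\[
-x\big(\langle k'-(\tr k')g(x),l\rangle+b(k,l)\big)-\tr k\,\tr l,
\]
where $b$ is a pointwise bilinear form, smooth up to $x=0$. The last term is symmetric. Therefore
\[
\int_{\bM}\big(\langle k'-(\tr k')g(x),l\rangle+b(k,l)\big)\,dv_{g(x)}
\]
is symmetric in $k$ and $l$ for all small $x$. Its coefficient of $x^{n-1}$ is $n(k_n,l_0)$ plus terms that involve only $\tr_{g_0}k_n$ and $k_j,l_j$ with $j<n$. By Lemma \ref{local} and integration by parts on $\bM$, these terms are the pairing of $k_0$ with a differential operator applied to $l_0$. This proves the identity.

If $k_0=0$, the identity and (H) show that $k_n$ is orthogonal to every smooth tensor, so $k_n=0$. The last assertion follows.
\end{proof}

\section{Obstruction Tensor and Calder\'on Projector}

We quote two results. The first is local, and the second belongs to the classical theory of elliptic boundary problems.

\begin{theorem}[{\cite[Theorem 3.8]{FG}; see also \cite[Theorem 2.1]{GH}}]\label{obstruction}
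In even dimension $N\geq4$ there is a natural symmetric 2-tensor $\cO(g)$, a linear combination of contractions of the metric, the Ricci tensor and its covariant derivatives, with the following properties.
\begin{itemize}
\item[(a)] $\cO(u^2g)=u^{2-N}\cO(g)$ for every positive function $u$.
\item[(b)] $\cO(g)=0$ if $g$ is Einstein.
\item[(c)] Up to sign, $\cO(g)=\triangle^{N/2-2}(\triangle\mathsf P+\nabla^2\tr\mathsf P)$ plus terms with fewer derivatives of the curvature. Here $\mathsf P=\frac1{N-2}\big(\Ric-\frac{\tr\Ric}{2(N-1)}g\big)$ is the Schouten tensor.
\end{itemize}
\end{theorem}

For $N=4$ this is the Bach tensor. In the next statement $\gamma v=(v_0,\dots,v_n)$ denotes the Cauchy data of $v$.

\begin{theorem}[{\cite{Se1,Se2}; see also \cite[Section 20.1]{Ho}, \cite[Section 3]{BGS}}]\label{calderon}
Let $Q$ be a differential operator on a vector bundle over $\Mb$, with coefficients smooth up to the boundary and principal symbol $|\zeta|_{\gb}^N\Id$. There is a matrix $\cC=(\cC_{jm})_{0\leq j,m\leq n}$ of classical pseudodifferential operators on $\bM$, with $\cC_{jm}$ of order $j-m$, such that:
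\begin{itemize}
\item[(a)] $\cC\gamma v=\gamma v$ for every solution of $Qv=0$ that is smooth on $\Mb$.
\item[(b)] For $|\xi|=1$, the matrix $(\sigma_{j-m}(\cC_{jm})(\xi))$ is a projection onto the Cauchy data of those solutions of $(1-\partial_x^2)^{N/2}w=0$ that decay as $x\to+\infty$.
\end{itemize}
\end{theorem}

The solutions in (b) are $w=e^{-x}p(x)$, where $p$ is a polynomial of degree less than $N/2$.

\section{Gauge Fixing}

In this section $\tr,\tf,\delta,\triangle$ refer to $\gb$, and $\cK X=\tf\mathcal L_X\gb$ is the conformal Killing operator.

\begin{proposition}\label{gauge}
There is an operator $Q$ on symmetric 2-tensors, as in Theorem \ref{calderon}, with the following property. For every deformation $k$ there is a vector field $X$, smooth near $\bM$ and zero on $\bM$, such that
\[
v=\tf k+\cK X
\]
is smooth on $\Mb$ and satisfies $\delta v=0$ and $Qv=0$.
\end{proposition}

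\begin{proof}
Let $P=d\cO_{\gb}$. Its coefficients are smooth on $\Mb$. By Theorem \ref{obstruction}(a),(b) we have $\cO(\gb)=0$, so naturality and conformal covariance give
\begin{equation}\label{invariance}
P(\mathcal L_X\gb+u\gb)=0\qquad\text{for all }X,u.
\end{equation}

Next, substitute $\Ric(g)=-ng+Z$ in the expression for $\cO(g)$. The result is a constant multiple of $g$ plus terms that contain $Z$ or one of its covariant derivatives as a factor. The constant is zero because $\cO(g_+)=0$. Linearizing at $g_+$, where $Z=0$, we get $d\cO_{g_+}=D\circ E$ for some differential operator $D$. (For an explicit factorization see \cite{Mat}.) Thus every deformation satisfies
\begin{equation}\label{Pk}
Pk=x^{2-N}d\cO_{g_+}(x^{-2}k)=0\qquad\text{in }M.
\end{equation}
Since they come from operator identities, \eqref{invariance} and \eqref{Pk} hold in the sense of distributions.

The linearized Ricci tensor is $\frac12\triangle-\delta^*\delta-\frac12\nabla d\tr$ plus a term of order zero. By Theorem \ref{obstruction}(c) we can therefore write
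\[
P=c\,Q+P_1\circ\delta+P_2\circ\tr,
\]
where $c\neq0$ is a constant, $P_1,P_2$ are differential operators, and $Q$ has the same principal symbol as $\triangle^{N/2}$.

The operator $\delta\cK$ is formally self-adjoint. It is strongly elliptic, with symbol $|\zeta|^2+\frac{N-2}{N}\zeta\otimes\zeta$. Integration by parts shows that an element of its Dirichlet kernel is annihilated by $\cK$, and hence is orthogonal to $\delta\tf k$. By the Fredholm alternative, $\delta\cK X=-\delta\tf k$ has a solution $X\in H^1_0$, which is smooth near $\bM$ by boundary regularity. Then $\tr v=0$ and $\delta v=0$, while $Pv=0$ by \eqref{invariance} and \eqref{Pk}. So $Qv=0$, and $v$ is also smooth in the interior.
\end{proof}

\section{Model Problem}

Fix a unit covector $\xi\in T^*_y\bM$, and give the half space $[0,\infty)\times T_y\bM$ the flat metric $dx^2+g_0(y)$. A function $u(x)$ stands for the mode $u(x)e^{i\xi\cdot z}$, $z\in T_y\bM$. In this section $\tf,\delta,\cK$ and $\triangle=1-\partial_x^2$ are the flat operators acting on such modes. They are the models of the operators of Section 4. The model of $2\,d\Ric_{g_0}$ is
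\[
\rho(k)=k-\xi\otimes k\xi-k\xi\otimes\xi+(\tr k)\,\xi\otimes\xi .
\]

\begin{proposition}\label{model}
Let $k=\sum_{j=0}^nx^jk_j$ be a tangential symmetric 2-tensor, let $X=\sum_{j=1}^{n+1}x^jX_j$ be a vector field, and put $v=\tf k+\cK X$. Suppose that
\begin{align}
xk''-(n-1)k'-(\tr k')g_0-x\rho(k)&=O(x^n),\label{m1}\\
k'\xi-(\tr k')\xi&=O(x^n),\label{m2}\\
\delta v&=O(x^n),\label{m3}\\
v-w&=O(x^{n+1}),\label{m4}
\end{align}
where $w=e^{-x}p(x)$ for some polynomial $p$ of degree less than $N/2$. Then $k_n=c_n\Pi_\xi k_0$. If $k_0=0$, then $k=0$ and $X=0$.
\end{proposition}

\begin{proof}
Equation \eqref{m1} says that
\begin{equation}\label{recursion}
j\big((j-n)k_j-(\tr k_j)g_0\big)=\rho(k_{j-2}),\qquad 1\leq j\leq n,\quad k_{-1}=0.
\end{equation}
Hence $k_j=0$ for odd $j<n$, and, as $n$ is odd, $\tr k_n=0$. Then \eqref{m2} gives $k_n\xi=0$. So $k_n=\Pi_\xi k_n$.

Extend $\Pi=\Pi_\xi$ to all symmetric 2-tensors on the half space, by restricting to the orthogonal complement of $\partial_x$ and $\xi$ and taking the trace-free part there. Then $\Pi$ annihilates $g_0$, the flat metric and $\cK X$, and $\Pi\rho(k)=\Pi k$. By \eqref{m4}, $\phi=\Pi w$ agrees with $\Pi k$ modulo $O(x^{n+1})$. Applying $\Pi$ to \eqref{m1} gives
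\[
x\phi''-(n-1)\phi'-x\phi=O(x^n).
\]
The left side is $e^{-x}$ times a polynomial of degree at most $N/2<n$, so it vanishes identically. Thus $\phi$ is a decaying solution of a Bessel equation, and is a constant tensor times $x^{n/2}K_{n/2}(x)$. Since $K_{n/2}$ is a multiple of $I_{-n/2}-I_{n/2}$, the power series of $I_{\pm n/2}$ give
\[
k_n=\phi_n=-2^{-n}\frac{\Gamma(1-\frac n2)}{\Gamma(1+\frac n2)}\,\phi_0=c_n\Pi k_0 .
\]

Now let $k_0=0$. Then $k_n=0$, and $k=0$ by \eqref{recursion}. By \eqref{m3}, $X$ solves the second order system
\begin{equation}\label{Y}
\delta\cK Y=\triangle Y-\tfrac{N-2}{N}\nabla\dv Y=0
\end{equation}
modulo $O(x^n)$. The coefficient of $Y''$ in this system is invertible. So the exact solution $Y$ with $Y(0)=0$ and $Y'(0)=X_1$ satisfies $Y=X+O(x^{n+2})$.

The divergence of \eqref{Y} gives $\triangle\dv Y=0$, and hence $\triangle^2Y=0$. As $N\geq4$, both $\cK Y$ and $w$ are annihilated by $\triangle^{N/2}$. They have the same Cauchy data by \eqref{m4}, so $\cK Y=w$.

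Write $Y=e^{-x}q_-+e^xq_+$ with polynomials $q_\pm$. Since $\cK Y$ decays, $\cK(e^xq_+)=0$. A flat conformal Killing field in dimension at least three is a polynomial, by Liouville's theorem, so it cannot be a nonzero mode of frequency $\xi$. Hence $q_+=0$, and $Y$ decays. Since $Y(0)=0$, integration by parts gives
\[
\int_0^\infty|\cK Y|^2\,dx=2\int_0^\infty\langle\delta\cK Y,Y\rangle\,dx=0 .
\]
Liouville's theorem now gives $Y=0$, and so $X=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
\textit{Step 1: a system on the boundary.} Let $k$ be a deformation with $k_0=f$, and let $X$ and $v=\tf k+\cK X$ be given by Proposition \ref{gauge}. Consider the following linear relations:
\begin{itemize}
\item[(i)] the coefficients of $x^j$, $0\leq j<n$, in \eqref{tan}, \eqref{mixed} and $\delta v=0$;
\item[(ii)] the components $0\leq j\leq n$ of $(1-\cC)\gamma v=0$, from Theorem \ref{calderon}.
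\end{itemize}
Since $X_0=0$, and \eqref{mixed} contains only one $x$-derivative, these relations involve only $f$ and the unknowns $k_1,\dots,k_n,X_1,\dots,X_{n+1}$.

Give $k_j$ degree $j$ and $X_j$ degree $j-1$. Give the $j$th relation of the four kinds above degree $j+1$, $j+2$, $j+1$ and $j$ respectively. By \eqref{taylor} and Theorem \ref{calderon}, a term of degree $d$ enters a relation of degree $e$ through a classical operator of order at most $e-d$. Multiply each unknown and each relation of degree $d$ by $\Lambda^{-d}$, where $\Lambda=(1+\triangle_{g_0})^{1/2}$, and let $U$ be the list of rescaled unknowns. The system becomes
\begin{equation}\label{system}
TU=Bf,
\end{equation}
where $T$ and $B$ are classical pseudodifferential operators of order zero on $\bM$ that do not depend on $k$.

At a unit covector $\xi$, the symbol equation $\sigma_0(T)U=\sigma_0(B)f$ is precisely \eqref{m1}--\eqref{m4} with $k_0=f$. In particular $\sigma_0(T)$ is injective, by Proposition \ref{model}.

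\smallskip
\textit{Step 2: solving the system.} The operator $T^*T$ is elliptic. So $\ker T=\ker T^*T$ is a finite-dimensional space of smooth sections, and there is a classical operator $G$ of order zero with $GT^*T=1-\pi$, where $\pi$ is the orthogonal projection onto $\ker T$. Put $S=GT^*B$. Then \eqref{system} gives
\begin{equation}\label{solution}
U=Sf+\pi U.
\end{equation}
Applying $T$, we get $TSf=Bf$. By (H) this holds for every smooth $f$, so $\sigma_0(T)\sigma_0(S)=\sigma_0(B)$. In other words, $\sigma_0(S)f$ solves the model problem with $k_0=f$.

Let $A$ be $\Lambda^n$ composed with the component of $S$ that corresponds to $k_n$. It is a classical operator of order $n$, and Proposition \ref{model} gives
\[
\sigma_n(A)=c_n|\xi|^n\Pi_\xi .
\]

\smallskip
\textit{Step 3: the remainder.} By Lemma \ref{green}, $d\cN$ is well defined. By \eqref{solution}, $F=d\cN-A$ takes values in a fixed finite-dimensional space of smooth tensors. Let $\{\psi_a\}$ be an orthonormal basis of this space. Lemma \ref{green} gives
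\[
Ff=\sum_a(Ff,\psi_a)\psi_a=\sum_a\big(f,(d\cN+J-A^*)\psi_a\big)\psi_a .
\]
Thus $F$ has a smooth kernel, and $d\cN$ is a classical pseudodifferential operator of order $n$ with the same principal symbol as $A$.

\smallskip
\textit{Step 4: restriction to $\Sigma$.} On $(\bM,g_0)$ the operator $\delta\tf\delta^*$ is elliptic, with symbol $\frac12|\xi|^2+(\frac12-\frac1n)\xi\otimes\xi$. So $\Theta$ is a classical operator of order zero. Its principal symbol is the orthogonal projection onto the trace-free tensors that are orthogonal to every $\xi\otimes\omega+\omega\otimes\xi$, and this projection is $\Pi_\xi$. Hence
\[
R=d\cN-c_n\triangle_{g_0}^{n/2}\Theta
\]
has order at most $n-1$. Since $\Theta$ is the identity on $\Sigma$, the operator $d\cN$ agrees there with the elliptic operator $c_n\triangle_{g_0}^{n/2}+R$.
\end{proof}

As a check, take $n=3$. The solution in Section 5 is then
\[
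\phi=(1+x)e^{-x}\phi_0=\big(1-\tfrac12x^2+\tfrac13x^3+\cdots\big)\phi_0 ,
\]
so $c_3=\frac13$. This is the constant in Graham's formula for the four-dimensional ball \cite{Gr}.

\end{document}
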